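\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Fi}{{\cal F}^{-1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\FP}{\mathop{\rm F.P.}\limits_{z=-1}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Det}{\mathop{\rm Det}}
\newcommand{\fin}{\hfill\rule{4pt}{7pt}}

\title{Determinants and Green functions of local elliptic boundary
problems. A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Falomir, Gamboa Sarav\'\i,
Muschietti, Santangelo and Solomin which expresses the variation of the
$\zeta$-determinant of a first order elliptic operator, under local
boundary conditions, through its Green function. The normal variable is
integrated out in the symbol of the resolvent. The boundary contribution
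then has the same form as the interior one, in one dimension less, and a
single elementary lemma evaluates both. The local terms of the formula
are checked on a disk with bag-like conditions.
\end{abstract}

\section{Introduction}

One-loop quantities in Quantum Field Theory are determinants of elliptic
operators, and the $\zeta$-function method \cite{Haw} gives them a
meaning. On a manifold with boundary, and for local boundary conditions,
this method rests on Seeley's analysis of the resolvent and of the
complex powers \cite{S1,S2}.

The determinant is a global quantity. Its variation can nevertheless be
recovered from the Green function, by splitting points and adding
finitely many local terms. In the absence of a boundary this was shown in
\cite{GMSS}. For first order operators with general local elliptic
boundary conditions it is Theorem 1 of Falomir, Gamboa Sarav\'\i,
Muschietti, Santangelo and Solomin \cite{F1}. The statement reappears in
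\cite{F2}, and the proof, with the same four lemmas and fewer details, in
\cite{F3}. We know of no other proof.

Related comparisons have been made, by heat kernel methods, for Laplace
type operators on closed manifolds \cite{Mor} and for the Dirichlet
Laplacian \cite{Kal}. Paycha and Scott \cite{PS} expressed finite parts
of generalized $\zeta$-functions on closed manifolds through cut-off
integrals of symbols. Grubb \cite{Gr} extended their formula to boundary
problems of even order.

Our purpose is to prove the theorem of \cite{F1} with one lemma. We start
from the same two results as that paper, Seeley's parametrix and the
variation formula for the determinant, and use none of its lemmas.

In \cite{F1} the integral over the spectral parameter is done first. One
must then estimate and continue the boundary symbols of the complex
powers, on and off the diagonal. The interior and boundary terms are
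expanded separately, each in both regularizations, and the constants left
over are matched. We integrate first in the normal variable. One
inequality then shows that the boundary term is a symbol with parameter
of the same kind as the interior term. For such a symbol, everything but
the homogeneous tails is absolutely integrable and contributes equally to
both regularizations, so it never has to be computed. The tails require
only a radial integral and the Fourier transform of a power.

Several ingredients are borrowed. The Taylor expansion in the normal
variable, and the separation of the spherical mean of the critical
symbol, come from \cite{F1}. The radial computation in Lemma 1 is the one
underlying cut-off integrals \cite{KV,Les,PS}, and it also occurs in
\cite{F1}. Turning a boundary term into a symbol on the boundary is the
{\it normal trace} of the Boutet de Monvel calculus \cite{FGLS}, which is
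applied to resolvents in \cite{GS,Gr}. What we add is the reduction of
the whole theorem to Lemma 1.

The paper is arranged as follows:

Section 2 fixes the setting and states the results of Seeley that we use.

In Section 3 we recall the definition of the determinant and write down
the kernel of the complex powers.

Section 4 contains the lemma, the theorem and their proofs.

In Section 5 the local terms are evaluated for the Dirac operator on a
disk.

\section{Elliptic boundary problems and Seeley's parametrix}

Let $M\subset\R^\nu$ be a compact connected submanifold of codimension
zero with smooth boundary. Since points will be split along
$\partial M$, it is understood that $\nu\ge2$. Let $D$ be a first order
elliptic differential operator with smooth coefficients on a complex
vector bundle $E$ over $M$.

Near $\partial M$ we write $\bar x=(x,t)$ and $\bar y=(y,s)$, with
$t,s\ge0$ the normal coordinates, and $\bar\xi=(\xi,\tau)$ for the dual
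variables. Kernels refer to the Lebesgue measure of the chart in use. In
any dimension $n$,
\[
\Fi f(w)=\int_{\R^n}e^{iw\cdot\eta}f(\eta)\,\frac{d\eta}{(2\pi)^n}.
\]

A local boundary condition has the form $B(x)u(x,0)=0$, with $B$ a smooth
bundle map over $\partial M$, and $D_B$ denotes the corresponding closed
operator. As in \cite{F1}, we assume that there is a cone $\Lambda$ of
Agmon directions in the sense of \cite{S1}. That is, for
$\lambda\in\Lambda\cup\{0\}$:

1) $\sigma_1(D)(\bar x;\bar\xi)-\lambda$ is invertible if
$(\bar\xi,\lambda)\ne0$;

2) if $(\xi,\lambda)\ne0$, the equation
$\sigma_1(D)(x,0;\xi,-i\partial_t)u=\lambda u$ has exactly one solution
with $u(+\infty)=0$ and with $B(x)u(0)$ prescribed.\footnote{In
\cite{F1} this condition is written out for $\xi\neq0$, but the estimate
(\ref{est}) used there covers $\xi=0$ as well.}

We also assume that $D_B$ is invertible. Its spectrum is discrete, so we
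can fix a closed ray $L$ of $\Lambda$ and a small radius $\rho<1/2$ such
that the spectrum misses $L$ and the disk $|\lambda|\le\rho$. The contour
$\Gamma$ comes from infinity along $L$, runs clockwise around
$|\lambda|=\rho$, and returns along $L$. Put
\[
\Sigma_n=\{(\eta,\lambda)\in(\R^n\times{\bf C})\setminus\{0\}:\
\lambda\in L\ \mbox{ or }\ |\lambda|\le2\rho|\eta|\}.
\]

{\bf Definition 1:} A {\it homogeneous symbol of degree $-m$} on
$\Sigma_n$ is a matrix function, positively homogeneous of degree $-m$ in
$(\eta,\lambda)$, which is continuous together with all its
$\eta$-derivatives and holomorphic in $\lambda$ for
$|\lambda|<2\rho|\eta|$.

\medskip

Such a symbol is $O((|\eta|+|\lambda|)^{-m})$. Let $\chi$ be smooth, zero
on $(-\infty,1/2]$ and one on $[1,\infty)$, and set
$\theta(\eta,\lambda)=\chi(|\eta|^2+|\lambda|^2)$ in every dimension. On
$\R^n\times\Gamma$, the support of $\theta$ lies in $\Sigma_n$.

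Seeley's coefficients are determined by
\[
\sigma(D-\lambda)\circ\sum_{j\ge0}c_{-1-j}=I,\qquad
\sigma'(D-\lambda)\circ\sum_{j\ge0}d_{-1-j}=0,
\]
with $Bd_{-1-j}=Bc_{-1-j}$ at $t=0$ and $d_{-1-j}\to0$ as $t\to\infty$.
Here $\sigma'$ is obtained from the symbol $\sigma$ by replacing $\tau$
with $-i\partial_t$, and the coefficients with their Taylor series at
$t=0$. For $s>0$ we write
\begin{equation}\label{dtil}
\tilde d_{-1-j}(x,t;\xi,s;\lambda)=\frac1{2\pi}\int e^{-is\tau}\,
d_{-1-j}(x,t;\xi,\tau;\lambda)\,d\tau .
\end{equation}
We need the following facts from \cite{S1,S2}. They hold for $\rho$ small
enough, with constants locally uniform in the base point.

\medskip

{\bf (S1)} $c_{-1-j}(\bar x;\bar\xi;\lambda)$ is a homogeneous symbol of
degree $-1-j$ on $\Sigma_\nu$, depending smoothly on $\bar x$.

\medskip

{\bf (S2)} For $t,s\ge0$ and $(\xi,\lambda)\in\Sigma_{\nu-1}$, the
function $\tilde d_{-1-j}$ is smooth, holomorphic in $\lambda$, and
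homogeneous of degree $-j$ in $(1/t,\xi,1/s,\lambda)$. For each
multi-index $\beta$ there are $C,c>0$ such that
\begin{equation}\label{est}
|\partial_\xi^\beta\tilde d_{-1-j}|\le C\,e^{-c(t+s)N}N^{-j-|\beta|},
\qquad N=|\xi|+|\lambda| .
\end{equation}

{\bf (S3)} In each chart, let $P_K(\lambda)$ be the operator with kernel
\[
\sum_{j=0}^K\Fi_{\bar\xi}[\theta c_{-1-j}](\bar x-\bar y)
-\sum_{j=0}^K\Fi_{\xi}[\theta\tilde d_{-1-j}](x-y),
\]
the second sum being absent in interior charts. Let $\{\varphi\}$ be a
partition of unity subordinate to the charts, and let $\psi$ be a cut-off
function in the chart of $\varphi$, equal to one near its support. Given
$P\ge1$, for all large $K$ the operator
$(D_B-\lambda)^{-1}-\sum_\varphi\psi P_K(\lambda)\varphi$ has a
continuous kernel $e_K(\bar x,\bar y;\lambda)$, which is
$O(|\lambda|^{-P})$ uniformly on $M\times M\times\Gamma$.

\medskip

Unless otherwise stated, we take $P=1$ and fix such a $K\ge\nu$.

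\section{Complex powers and regularized determinants}

For a function $f(\lambda)$ we abbreviate
\[
\br f_z=\frac i{2\pi}\int_\Gamma\lambda^zf(\lambda)\,d\lambda,\qquad
\br f'=\frac d{dz}\br f_z\Big|_{z=-1}
=\frac i{2\pi}\int_\Gamma\frac{\ln\lambda}\lambda f(\lambda)\,d\lambda .
\]
If $f=O(|\lambda|^{-1})$, then $\br f_z$ is holomorphic for $\re z<0$. At
$z=-1$ the two passages along $L$ cancel, so
\begin{equation}\label{cauchy}
\br f_{-1}=f(0)\quad\mbox{if $f$ is holomorphic on }|\lambda|\le\rho .
\end{equation}
If $f$ is holomorphic for $|\lambda|<2\rho r$, with $r\ge1$, Cauchy's
theorem lets us replace $\Gamma$ by $r\Gamma$. For a homogeneous symbol
of degree $-m\le-1$ this gives
\begin{equation}\label{hom}
\br{f(r\eta,\cdot)}_z=r^{z+1-m}\br{f(\eta,\cdot)}_z,\qquad
|\eta|=1,\ r\ge1 .
\end{equation}

The complex powers are $D_B^z=\br{(D_B-\lambda)^{-1}}_z$, for $\re z<0$.
We denote their kernels by $J_z$, so that $J_{-1}=G_B$ is the Green
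function. For $\re z<-\nu$, $D_B^z$ is of trace class and $J_z$ is
continuous. The function $\Tr D_B^z$ has a meromorphic extension, regular
at $z=0$ \cite{S2}, and one defines
\begin{equation}\label{det}
\ln\Det D_B=\frac d{dz}\Tr D_B^z\Big|_{z=0}.
\end{equation}

Consider a differentiable family $(D_\alpha)_B$ of invertible problems as
in Section 2, with fixed $B$ and a common ray $L$, such that
$\partial_\alpha D_\alpha$ is multiplication by a smooth $A_\alpha$. The
variation formula (see \cite{APS,For}) reads
\begin{equation}\label{var}
\frac\partial{\partial\alpha}\ln\Det(D_\alpha)_B
=\frac d{dz}\Big[z\Tr\big\{A_\alpha(D_\alpha)_B^{z-1}\big\}\Big]_{z=0},
\end{equation}
where the trace is continued from $\re z\ll0$.

We shall work near an interior point, or near a normal segment
$\{x\}\times[0,T]$ inside the collar. Choose the partition of unity in
(S3) so that one $\varphi$ equals one in a neighborhood of that set.
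Applying (S3) to test functions and using Fubini's theorem, we get there
\begin{equation}\label{ker}
J_z(\bar x,\bar y)=\sum_{j=0}^K\Fi\br{\theta c_{-1-j}}_z(\bar x-\bar y)
-\sum_{j=0}^K\Fi\br{\theta\tilde d_{-1-j}}_z(x-y)+\br{e_K}_z
\end{equation}
in the sense of distributions, for $\re z<0$. Only two cases will be
used.

\medskip

(I) $\re z<-\nu$. Dilating $\Gamma$ as above, we see from (S1) and
(\ref{est}) that the brackets in the two sums are
$O((1+|\bar\xi|)^{\re z})$ and $O((1+|\xi|)^{\re z+1})$. They are thus
integrable over $\R^\nu$ and $\R^{\nu-1}$ respectively.

\medskip

(II) $z=-1$ and $x\ne y$ (in an interior chart, $\bar x\ne\bar y$). By
(\ref{cauchy}), each bracket in the sums is $\chi(|\eta|^2+\rho^2)$ times
the coefficient at $\lambda=0$, where $\eta=\bar\xi$ or $\xi$. This is a
function $f$ on $\R^n$ with
$|\partial^\beta f|\le C_\beta(1+|\eta|)^{-|\beta|}$. Hence
$\Delta^nf$ is integrable, and
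\begin{equation}\label{off}
\Fi f(w)=|w|^{-2n}\,\Fi[(-\Delta)^nf](w),\qquad w\ne0 .
\end{equation}

In both cases the bounds are uniform in $t$ and $s$. So (\ref{ker}) is an
identity between continuous functions, in which we may put $s=t$ and
integrate in $t$ under the sign $\Fi$.

\section{Green functions and determinants}

We first describe the terms to be subtracted from $G_B$. Let
$\Omega_n=2\pi^{n/2}/\Gamma(n/2)$ be the area of $S^{n-1}$, let $\gamma$
be Euler's constant, and set
\[
{\cal K}_n=\ln2-\frac\gamma2+\frac{\Gamma'(n/2)}{2\Gamma(n/2)},\qquad
\ell_n(w)=\frac{\Omega_n}{(2\pi)^n}\big(\ln|w|^{-1}+{\cal K}_n\big).
\]
Let $f$ be smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $-m$,
with $1\le m\le n$, and let ${\cal M}_f$ be its mean over $S^{n-1}$. We
define
\begin{equation}\label{H}
H[f]=\begin{cases}
\Fi f, & m<n,\\[2pt]
\Fi\big[{\rm P.V.}\,(f-{\cal M}_f|\eta|^{-n})\big]+{\cal M}_f\,\ell_n,
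& m=n.
\end{cases}
\end{equation}
For a homogeneous symbol $f$, $H[f]$ stands for $H[f(\cdot,0)]$.

By (S2), the normal moments
\begin{equation}\label{mom}
p_{j,l}(x;\xi;\lambda)=\int_0^\infty t^l\,
\tilde d_{-1-j}(x,t;\xi,t;\lambda)\,dt
\end{equation}
are homogeneous symbols of degree $-1-j-l$ on $\Sigma_{\nu-1}$. The
homogeneous functions $h_l$, $g_{j,l}$ and the means ${\cal M}$,
${\cal M}_j$ of \cite{F1} are the pieces of (\ref{H}) for $c_{-m}$ and
$p_{j,l}$:
\begin{equation}\label{hg}
\begin{aligned}
H[c_{-m}]&=h_{m-\nu}\quad(m<\nu),\\
H[c_{-\nu}]&=h_0+{\cal M}(\bar x)\,\ell_\nu,\\
H[p_{j,l}]&=g_{j,\,j+l+2-\nu}\quad(j+l<\nu-2),\\
H[p_{j,\nu-2-j}]&=g_{j,0}+{\cal M}_j(x)\,\ell_{\nu-1}.
\end{aligned}
\end{equation}

The next lemma compares analytic continuation with point splitting. It
will be applied with $n=\nu$ and with $n=\nu-1$.

\bigskip

{\bf Lemma 1:} {\it Let $a_1,\dots,a_n$ be homogeneous symbols on
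$\Sigma_n$ of degrees $-1,\dots,-n$, and let $a$ be a measurable function
on $\R^n\times\Gamma$ such that
\begin{equation}\label{hyp}
\begin{aligned}
|a|&\le C|\lambda|^{-1} &&\mbox{for }|\eta|<1,\\
\Big|a-\sum_{m=1}^na_m\Big|&\le C(|\eta|+|\lambda|)^{-n-1}
&&\mbox{for }|\eta|\ge1 .
\end{aligned}
\end{equation}
Put $F_z=\Fi\br a_z$. Then $F_z(0)$, which is defined for $\re z<-n$,
extends meromorphically to $\re z<0$, with at most simple poles at
$-n,\dots,-1$, and
\begin{equation}\label{lem}
\FP F_z(0)=-\int_{|\eta|=1}\br{a_n}'\,\frac{d\sigma}{(2\pi)^n}
+\lim_{w\to0}\Big[F_{-1}(w)-\sum_{m=1}^nH[a_m](w)\Big].
\end{equation}
The distribution in square brackets is a continuous function on $\R^n$.}

\bigskip

{\bf Proof:} Let ${\bf 1}$ be the characteristic function of
$\{|\eta|\ge1\}$, and write $a=a_*+\sum_m{\bf 1}a_m$. By linearity we may
treat each summand separately.

By (\ref{hyp}), $\int|a_*|\,d\eta\le C'|\lambda|^{-1}$. Hence, for
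$\re z<0$, the function $\Fi\br{a_*}_z(w)$ is holomorphic in $z$ and
continuous in $(z,w)$. It contributes its value at $(-1,0)$ to both sides
of (\ref{lem}).

Now let $a={\bf 1}a_m$ and $f=a_m(\cdot,0)$. By (\ref{hom}),
\begin{equation}\label{rad}
F_z(0)=I(z)\int_1^\infty r^{z+n-m}dr=\frac{-I(z)}{z+1+n-m},\qquad
I(z)=\int_{|\eta|=1}\br{a_m}_z\frac{d\sigma}{(2\pi)^n},
\end{equation}
and $I$ is holomorphic for $\re z<0$. The finite part at $z=-1$ is
$-I(-1)/(n-m)$ if $m<n$, and $-I'(-1)$ if $m=n$.

By (\ref{cauchy}), $F_{-1}=\Fi[{\bf 1}f]$ and
$I(-1)=(2\pi)^{-n}\int_{|\eta|=1}f\,d\sigma$. We claim that, with
Kronecker's $\delta_{mn}$,
\begin{equation}\label{ball}
\Fi[{\bf 1}f](w)-H[f](w)=-\int_{|\eta|<1}f(\eta)\,
\big(e^{iw\cdot\eta}-\delta_{mn}\big)\frac{d\eta}{(2\pi)^n}.
\end{equation}
The right side is continuous. At $w=0$ it equals $-I(-1)/(n-m)$ if $m<n$,
and $0$ if $m=n$. So (\ref{ball}) implies (\ref{lem}).

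For $m<n$, $f$ is locally integrable and (\ref{ball}) is immediate. For
$m=n$ and ${\cal M}_f=0$, it is the definition of the principal value.
There remains $f=|\eta|^{-n}$. For $0<\kappa<n$, the classical formula
for the Riesz kernel \cite[Ch.~V, \S1]{St} gives
\[
\Fi\big[|\eta|^{\kappa-n}\big](w)
-\int_{|\eta|<1}\frac{|\eta|^{\kappa-n}\,d\eta}{(2\pi)^n}
=\frac{\Omega_n}{(2\pi)^n\kappa}
\left[\frac{\Gamma(1+\frac\kappa2)\,\Gamma(\frac n2)}
{\Gamma(\frac{n-\kappa}2)}\Big(\frac2{|w|}\Big)^\kappa-1\right].
\]
Let $\kappa\to0$, in the sense of distributions. The right side tends to
$\ell_n(w)=H[f](w)$. The left side tends to
$\Fi[{\bf 1}f](w)+(2\pi)^{-n}\int_{|\eta|<1}f\,(e^{iw\cdot\eta}-1)\,d\eta$.
This is (\ref{ball}). \fin

\bigskip

By (\ref{ball}), $H[f]$ differs from $\Fi[\chi(|\eta|^2)f]$ by an
absolutely convergent integral over the unit ball. In view of
(\ref{off}), $H[f](w)$ is therefore continuous for $w\ne0$, and it may be
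integrated there with respect to a parameter on which $f$ depends
smoothly.

We can now state the theorem of \cite{F1}. Integrals of $J_z$ on the
diagonal are formed for $\re z<-\nu$ and then continued in $z$.

\bigskip

{\bf Theorem 1:} {\it Let $(D_\alpha)_B$ be a differentiable family of
invertible first order elliptic problems on $M$, with a fixed local
boundary condition and $\partial_\alpha D_\alpha=A_\alpha$, as in Section
3. Let $V=\{t<\epsilon\}$, where $0<\epsilon\le T$ and $T$ is smaller
than the width of the collar.

\medskip

a) Let $\phi$ be smooth on $\{t\le T\}$, equal to one on $V$, and
extended by zero to the rest of $M$. Then
\begin{equation}\label{A}
\begin{aligned}
\frac\partial{\partial\alpha}\ln\Det(D_\alpha)_B
={}&\FP\int_{\partial M}\int_0^T
\tr\{\phi A_\alpha\,J_z(x,t;x,t;\alpha)\}\,dt\,dx\\
&+\FP\int_{M\setminus V}
\tr\{(1-\phi)A_\alpha\,J_z(\bar x;\bar x;\alpha)\}\,d\bar x .
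\end{aligned}
\end{equation}

b) Fix $\alpha$ and omit it. Let $A$ be a smooth endomorphism of $E$ over
$\{t\le T\}$, such as $A_\alpha$ or $\phi A_\alpha$, and put
$A^{(l)}(x)=\partial_t^lA(x,0)/l!$. For each $x\in\partial M$, the
integral $\int_0^TA(x,t)J_z(x,t;x,t)\,dt$ is meromorphic in
$z\in{\bf C}$, with at most a simple pole at $z=-1$, and
\begin{equation}\label{B}
\begin{aligned}
\FP&\int_0^TA(x,t)\,J_z(x,t;x,t)\,dt\\
={}&-\int_0^TA(x,t)\int_{|\bar\xi|=1}
\br{c_{-\nu}(x,t;\bar\xi;\cdot)}'\,\frac{d\sigma}{(2\pi)^\nu}\,dt\\
&+\sum_{l=0}^{\nu-2}A^{(l)}(x)\int_{|\xi|=1}\int_0^\infty t^l\,
\br{\tilde d_{-(\nu-1)+l}(x,t;\xi,t;\cdot)}'\,dt\,
\frac{d\sigma}{(2\pi)^{\nu-1}}\\
&+\lim_{y\to x}\bigg\{\int_0^TA(x,t)\Big[G_B(x,t;y,t)
-\sum_{l=1-\nu}^0h_l(x,t;x-y,0)\\
&\hspace{5.2cm}-{\cal M}(x,t)\,\ell_\nu(x-y,0)\Big]dt\\
&\hspace{1.6cm}+\sum_{j=0}^{\nu-2}\sum_{l=0}^{\nu-2-j}
A^{(l)}(x)\,g_{j,\,j+l+2-\nu}(x,x-y)\\
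&\hspace{1.6cm}+\sum_{l=0}^{\nu-2}
A^{(l)}(x)\,{\cal M}_{\nu-2-l}(x)\,\ell_{\nu-1}(x-y)\bigg\}.
\end{aligned}
\end{equation}

c) Let $A$ be a bounded measurable endomorphism over $M\setminus V$, such
as $A_\alpha$ or $(1-\phi)A_\alpha$. The integral
$\int_{M\setminus V}\tr\{AJ_z(\bar x;\bar x)\}\,d\bar x$ is meromorphic
in $z\in{\bf C}$, with at most a simple pole at $z=-1$, and its finite
part there is
\begin{equation}\label{C}
\begin{aligned}
&-\int_{M\setminus V}\tr\Big\{A(\bar x)\int_{|\bar\xi|=1}
\br{c_{-\nu}(\bar x;\bar\xi;\cdot)}'\,\frac{d\sigma}{(2\pi)^\nu}\Big\}
\,d\bar x\\
&+\int_{M\setminus V}\lim_{\bar y\to\bar x}\tr\Big\{A(\bar x)
\Big[G_B(\bar x,\bar y)-\sum_{l=1-\nu}^0h_l(\bar x;\bar x-\bar y)\\
&\hspace{6cm}-{\cal M}(\bar x)\,\ell_\nu(\bar x-\bar y)\Big]\Big\}\,d\bar x .
\end{aligned}
\end{equation}}

{\bf Remark:} Three misprints of \cite{F1} are corrected here. First, its
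part c) omits the traces and has a plus sign in the first term. The minus
sign is the one in its part b) and in its example. Second, its $\tilde d$
is $2\pi$ times (\ref{dtil}). The compensating factor appears in its
parametrix and in its example, but not in its theorem. Third, its
definition of the determinant has the sign opposite to (\ref{det}),
whereas (\ref{var}), which it uses, requires (\ref{det}).

\bigskip

{\bf Proof:} We begin with b). Fix $x$, put $w=x-y$, and integrate the
symbols of the parametrix along the normal segment:
\begin{align*}
a(\bar\xi,\lambda)&=\theta(\bar\xi,\lambda)\sum_{j=0}^K
\int_0^TA(x,t)\,c_{-1-j}(x,t;\bar\xi;\lambda)\,dt,\\
b(\xi,\lambda)&=\theta(\xi,\lambda)\sum_{j=0}^K
\int_0^TA(x,t)\,\tilde d_{-1-j}(x,t;\xi,t;\lambda)\,dt .
\end{align*}
In both cases (I) and (II), formula (\ref{ker}) yields
\begin{equation}\label{split}
\int_0^TA(x,t)\,J_z(x,t;y,t)\,dt
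=\Fi\br a_z(w,0)-\Fi\br b_z(w)+u(z,w).
\end{equation}
The term $u$ comes from $e_K$. By (S3), it is holomorphic in $z$ and
continuous in $(z,w)$ for $\re z<0$ and $w$ near $0$.

By (S1), $a$ satisfies (\ref{hyp}) with $n=\nu$ and
$a_m=\int_0^TA\,c_{-m}\,dt$.

We claim that $b$ satisfies (\ref{hyp}) with $n=\nu-1$ and
\[
b_m=\sum_{j+l=m-1}A^{(l)}(x)\,p_{j,l}.
\]
Extend $A$ by zero to $t>T$. For each integer $q\ge0$, the bound
$|A(x,t)-\sum_{l<q}A^{(l)}t^l|\le Ct^q$ holds on the whole half line: it
is Taylor's formula for $t\le T$, and it is trivial for $t>T$. Therefore
(\ref{est}) gives
\begin{equation}\label{key}
\Big|\int_0^TA\,\tilde d_{-1-j}\,dt-\sum_{l<q}A^{(l)}p_{j,l}\Big|
\le C\int_0^\infty t^qe^{-2ctN}N^{-j}\,dt=C'N^{-1-j-q}.
\end{equation}
The choice $q=0$ proves the first line of (\ref{hyp}), since
$N\ge|\lambda|\ge\rho$. The choice $q=\max(\nu-1-j,0)$ proves the second.

Now apply Lemma 1 to $a$ and to $b$. At $w=0$, (\ref{split}) extends to
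$\re z<0$ with at most a simple pole at $z=-1$. Using (\ref{split}) again
at $z=-1$, we find that the finite part is
\[
\begin{aligned}
&-\int_{|\bar\xi|=1}\br{a_\nu}'\frac{d\sigma}{(2\pi)^\nu}
+\int_{|\xi|=1}\br{b_{\nu-1}}'\frac{d\sigma}{(2\pi)^{\nu-1}}\\
&+\lim_{w\to0}\Big\{\int_0^TA\,G_B(x,t;y,t)\,dt
-\sum_{m=1}^\nu H[a_m](w,0)+\sum_{m=1}^{\nu-1}H[b_m](w)\Big\}.
\end{aligned}
\]
Insert the definitions of $a_m$ and $b_m$ and the notation (\ref{hg}).
In the second term, exchange the integrals in $t$ and $\lambda$, which
converge absolutely by (\ref{est}). The result is (\ref{B}).

For c), use (\ref{ker}) in an interior chart and apply Lemma 1, with
$n=\nu$, to $a=\theta\sum_jc_{-1-j}(\bar x;\cdot)$. This continues
$J_z(\bar x;\bar x)$ to $\re z<0$, and shows that the finite part of
$\tr\{AJ_z(\bar x;\bar x)\}$ is the integrand of (\ref{C}).

The continuation from $\re z<0$ to the whole plane only requires longer
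expansions. Given $P$, take $K$ in (S3) and $q$ in (\ref{key}) large.
Then each of the symbols $a$, $b$ is a finite sum of terms $\theta f$,
with $f$ a homogeneous symbol, plus a remainder whose norm in
$L^1(d\eta)$ is $O(|\lambda|^{-P})$. These remainders and $e_K$
contribute functions holomorphic for $\re z<P-1$. As in (\ref{rad}), a
term $\theta f$ of degree $-m$ contributes $(2\pi)^{-n}$ times
\[
\Big\langle\int_{|\eta|<1}\theta f\,d\eta\Big\rangle_z
-\frac1{z+1+n-m}\Big\langle\int_{|\eta|=1}f\,d\sigma\Big\rangle_z .
\]
On $L$ we have
$f(\eta,\lambda)=|\lambda|^{-m}f(\eta/|\lambda|,\lambda/|\lambda|)$, so
both inner integrals are smooth functions of $1/|\lambda|\in[0,1]$.
Taylor's formula and $\int_1^\infty\mu^{z-k}d\mu=-1/(z+1-k)$ then
continue both brackets meromorphically to ${\bf C}$.

All our bounds are locally uniform in $x$, respectively $\bar x$. Hence
the continuations have poles only at integers, of order at most two, and
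are elsewhere jointly continuous in $z$ and the base point. Laurent
coefficients are Cauchy integrals, so they commute with integration over
the compact sets $\partial M$ and $M\setminus V$. This completes b) and
c).

Finally, for $\re z<-\nu$, the trace
$Z(z)=\Tr\{A_\alpha(D_\alpha)_B^z\}$ is the integral over $M$ of the
density $\tr\{A_\alpha J_z(\bar x;\bar x;\alpha)\}\,d\bar x$. It is
therefore the sum of the two integrals in (\ref{A}). By b) and c), its
pole at $z=-1$ is at most simple, so the derivative of $zZ(z-1)$ at $z=0$
is the finite part of $Z$ at $-1$. Now a) follows from (\ref{var}). \fin

\bigskip

Only $\nu-1$ continuous normal derivatives of $A$ were used for the
continuation to $\re z<0$ and for (\ref{B}). The proof also explains the
shape of (\ref{B}). It is formula (\ref{lem}) in dimension $\nu$, minus
the same formula in dimension $\nu-1$.

\section{The local terms for the Dirac operator on a disk}

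This section is not needed for the proof. It tests the sign in (\ref{C})
and the normalization (\ref{dtil}) against the example in
\cite[Section 5]{F1}.

On a disk in the $(x_0,x_1)$ plane, let
$D_\alpha=i(\gamma_0\partial_0+\gamma_1\partial_1)+\alpha A$, where
\[
\gamma_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma_1=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
A={\cal A}_0\gamma_0+{\cal A}_1\gamma_1,
\]
and the real field ${\cal A}$ is tangent to the boundary. Take
$B=(1,\omega e^{-i\vartheta})$, with $\omega>0$ and $\vartheta$ the polar
angle, and let $L$ be the positive imaginary axis. If $f$ is as in
(\ref{cauchy}) and $f(0)=0$, shrinking the circle gives
$\br f'=\int_0^\infty f(i\mu)\,d\mu/\mu$.

In Cartesian coordinates,
$c_{-1}=(\gamma\cdot\bar\xi-\lambda)/(\lambda^2-|\bar\xi|^2)$ and
$c_{-2}=-\alpha\,c_{-1}Ac_{-1}$. At $\lambda=i\mu$, the mean of
$\tr(Ac_{-2})$ over $|\bar\xi|=1$ is
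$2\alpha|{\cal A}|^2\mu^2/(1+\mu^2)^2$. The first term of (\ref{C})
therefore has density
\begin{equation}\label{ex1}
-\frac{\alpha|{\cal A}|^2}{\pi}\int_0^\infty\frac{\mu\,d\mu}{(1+\mu^2)^2}
=-\frac\alpha{2\pi}|{\cal A}|^2 .
\end{equation}

For the boundary term it suffices, by rotation, to consider
$\vartheta=0$. With $x$ the arc length and $k=\sqrt{\xi^2-\lambda^2}$,
\[
\tilde d_{-1}=\frac{e^{-k(t+s)}}{2k}\,
\frac{\lambda-i\omega(\xi+k)}{\omega\lambda+i(\xi+k)}
\begin{pmatrix}i(\xi+k)&-\lambda\\ \lambda&i(\xi-k)\end{pmatrix}.
\]
For $\xi=\pm1$, $\lambda=i\mu$ and $v=(\xi+k)/\mu$, this gives
\[
\tr(\gamma_1\,p_{0,0})=\frac\mu{2(1+\mu^2)}\,\frac{1-\omega v}{v+\omega},
\qquad \frac{d\mu}{2(1+\mu^2)}=\frac{|dv|}{1+v^2}.
\]
The variable $v$ covers $(1,\infty)$ for $\xi=1$, and $(0,1)$ for
$\xi=-1$. The trace of the second term of (\ref{B}), integrated over the
boundary, is thus
\begin{equation}\label{ex2}
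\frac\Phi{2\pi}\int_0^\infty\Big(\frac1{v+\omega}-\frac v{1+v^2}\Big)dv
=-\frac\Phi{4\pi}\ln\omega^2,\qquad
\Phi=\oint_{\partial M}{\cal A}\cdot d\bar x .
\end{equation}
Both (\ref{ex1}) and (\ref{ex2}) agree with the values found in
\cite{F1}.

\end{document}
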